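\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Limit sets of expansive Markov systems]{Local minima of orbits and limit sets of expansive Markov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelfert and Rams on the dimension, the Lebesgue measure, and the packing measure of the limit set of an expansive Markov system.
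\end{abstract}

\maketitle

\section{Introduction}

A Cantor set generated by a smooth, uniformly expanding interval map looks the same at all scales, up to bounded distortion. This is why it has zero length, and why its Hausdorff dimension is the zero of a pressure function. A map which is merely expansive can have indifferent periodic points, and then the distortion of its iterates is unbounded.

Such maps arise from exceptional minimal sets of foliations. In that context Cantwell and Conlon~\cite{CC} proved that the limit set still has zero Lebesgue measure (see also~\cite{Mat} and~\cite[Section 3.5.2]{Nav}). Urba\'nski~\cite{Urb} developed the dimension theory under geometric hypotheses on the map. For the parallel theory of groups of circle diffeomorphisms see~\cite{DKN,HJX}.

Our aim is to give a simple proof of the following result of Gelfert and Rams~\cite[Theorem 1]{GR}. The definitions are recalled in Section~\ref{sec:prelim}. We write $\cM_{\rm E}$ for the set of ergodic invariant probability measures, and we put $\sup\varnothing=0$.

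\begin{theorem}\label{thm:main}
If $(\Lambda_Q,f)$ is an expansive and transitive Markov system of class $C^{1+\Lip}$, then $\Leb(\Lambda_Q)=0$ and
\[\begin{split}
\dim_{\rm H}\Lambda_Q
&=\inf\{t\ge0\colon P(-t\log|f'|)=0\}\\
&=\inf\{t\ge0\colon \Lambda_Q\text{ carries a $t$-conformal measure}\}\\
&=\sup\{\dim_{\rm H}\mu\colon \mu\in\cM_{\rm E},\ h_\mu(f)>0\}.
\end{split}\]
If $f$ is also piecewise real analytic, then this dimension is smaller than $1$, and the corresponding packing measure of $\Lambda_Q$ is positive.
\end{theorem}

As in~\cite{GR}, we work with the set $H$ of points having infinitely many \emph{hyperbolic instants}, that is, times at which a small neighbourhood of the point reaches a fixed size with bounded distortion. The main difficulty is to show that $H$ is large. The following statement, a version of~\cite[Theorem 2]{GR}, is all that we need.

\begin{theorem}\label{thm:hyp}
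Every point of $\Lambda_Q$ with infinite forward orbit belongs to $H$.
\end{theorem}

Gelfert and Rams, building on~\cite{CC,Mat}, prove this by induction over a chain of subshifts. At each stage they apply the Schwartz lemma to a gap, distinguish whether its endpoint is periodic, delete a cylinder, and restore complete invariance. We read the hyperbolic instants directly off the orbit. They occur whenever $f^n(x)$ is close to $a=\liminf_k f^k(x)$ and is the smallest value in a time window of fixed length around $n$. At such a time an interval of fixed size to the left of $a$ has pairwise disjoint pullbacks, and one application of Schwartz's argument finishes the proof. Neither the subshift nor the orientation of the branches plays any role.

The analytic case also becomes shorter. In~\cite{GR} the required conformal measure is a limit of conformal measures of subsystems. To know that these subsystems are uniformly expanding, one needs the finiteness of the set of parabolic periodic points and a version of Ma\~n\'e's hyperbolicity theorem. We take a limit of eigenmeasures of the system itself and need none of these facts. We also do without the existence theorem of~\cite{DU} and the dimension formula of~\cite{HR}. Only textbook results are quoted: the Schauder--Tychonoff theorem, the variational principle, the Birkhoff and Shannon--McMillan--Breiman theorems, and the density theorems for Lebesgue, Hausdorff, and packing measures.

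Much of what we use is borrowed. The distortion argument is due to Schwartz~\cite{Sch}, and its use on an interval adjacent to the limit set comes from~\cite{CC,Mat,GR}. Choosing a point of an orbit so that a neighbouring interval has essentially disjoint pullbacks is familiar, for periodic orbits, from proofs of Ma\~n\'e's theorem (see~\cite[Chapter III]{dMvS}). The lemmas of Section~\ref{sec:prelim} are standard; the same eigenmeasures appear, for instance, in~\cite{GR2}. Section~\ref{sec:inst} is Sullivan's expansion argument~\cite{Sul}, as used in~\cite{GR}. The tail estimate which excludes atoms follows~\cite{Urb,GR}. Our contribution is the choice of times in Section~\ref{sec:which}, together with an arrangement of the proof in which no subsystem appears.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:inst} describes the limit set near a point of $H$. Theorem~\ref{thm:hyp} is proved in Section~\ref{sec:which}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

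\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems}

Let $X$ be the union of pairwise disjoint closed subintervals $I_1,\dots,I_p$ of a compact interval $I$. For $1\le i\le p$ let $g_i\colon X\to\interior I_i$ be an injective map with non-vanishing Lipschitz derivative, and put $f\eqdef g_i^{-1}$ on $g_i(X)$. To a word $w=i_1\ldots i_n$ of length $|w|=n$ we associate the map and the \emph{$n$-cylinder}
\[
g_w\eqdef g_{i_1}\circ\dots\circ g_{i_n},\qquad
\Delta_w\eqdef g_{i_1\ldots i_{n-1}}(I_{i_n}).
\]
The $n$-cylinders are pairwise disjoint closed intervals, $g_w(X)\subset\Delta_w$, and $f^n\circ g_w$ is the identity. As in~\cite{GR}, \emph{expansiveness} is the assumption that
\[
d_n\eqdef\max_{|w|=n}|\Delta_w|\searrow0 .
\]
It allows us to define an injective coding map by $\{\pi(i_1i_2\ldots)\}=\bigcap_n\Delta_{i_1\ldots i_n}$.

Write $\Dist g|_Z\eqdef\sup_{y,z\in Z}|g'(y)|/|g'(z)|$, and let $\theta$ be a common Lipschitz constant of the functions $\log|g_i'|$ on $X$. If $\phi_0={\rm id}$ and $\phi_m=g_{j_m}\circ\phi_{m-1}$, the chain rule gives
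\begin{equation}\label{eq:dist}
\log\Dist\phi_n|_Z\le\theta\sum_{m=0}^{n-1}\diam\phi_m(Z)\qquad\text{for }Z\subset X.
\end{equation}
In particular, uniformly over words of length $n$,
\begin{equation}\label{eq:temp}
\log\Dist g_w|_X\le\theta(|I|+d_1+\dots+d_{n-1})=o(n).
\end{equation}

\subsection{Markov systems}

Let $Q$ be a finite set of words, all of length at most $L$, where $L\ge1$. Let $\Sigma_Q\ne\varnothing$ consist of the sequences in $\{1,\dots,p\}^\bN$ in which no word of $Q$ occurs. The \emph{limit set} is the compact set $\Lambda_Q\eqdef\pi(\Sigma_Q)$, on which $f$ acts as the shift. We call a word $w$, and its cylinder, \emph{admissible} if $\Delta_w$ meets $\Lambda_Q$. The standing assumptions of~\cite{GR} are that $f(\Lambda_Q)=\Lambda_Q$ and that the system is \emph{transitive}: for any admissible $u$ and $v$, some word $uwv$ is admissible.

If $w$ consists of the first $n$ symbols of $x\in\Lambda_Q$, we write
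\[
\Delta_n(x)\eqdef\Delta_w,\qquad g_{x,n}\eqdef g_w .
\]
Thus $g_{x,n}(f^n(x))=x$. Since forbidden words have length at most $L$,
\begin{equation}\label{eq:markov}
g_{x,n}\big(\Lambda_Q\cap\Delta_L(f^n(x))\big)\subset\Lambda_Q .
\end{equation}

We have $f^n(x)\in\interior X$, so $x\in\interior\Delta_n(x)$. Hence no endpoint of a cylinder belongs to $\Lambda_Q$, and the sets $\Delta_w\cap\Lambda_Q$ are open and closed in $\Lambda_Q$. By compactness we can fix $\rho>0$ such that
\[
[x-\rho,x+\rho]\subset\Delta_L(x)\qquad\text{for all }x\in\Lambda_Q .
\]

\subsection{Topological pressure}

Let $P(t)$ denote the topological pressure of $-t\log|f'|$ with respect to $f|\Lambda_Q$. It is a continuous function of $t$, and $P(0)\ge0$. By~\eqref{eq:temp},
\[
P(t)=\lim_{n\to\infty}\frac1n\log\sum_w\max_X|g_w'|^t ,
\]
where $w$ runs over the admissible words of length $n$. The variational principle~\cite[Corollary 9.10.1]{Wal} states that
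\[
P(t)=\sup_{\mu\in\cM_{\rm E}}\big(h_\mu(f)-t\chi(\mu)\big),\qquad
\chi(\mu)\eqdef\int\log|f'|\,d\mu .
\]
Recall that $\dim_{\rm H}\mu$ is the infimum of the dimensions of sets of full measure. It is at least $s$ if $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge s$ almost everywhere~\cite[Proposition 2.3]{Fal}.

\begin{lemma}\label{lem:lower}
If $t\ge0$ and $P(t)>0$, then some $\mu\in\cM_{\rm E}$ satisfies $h_\mu(f)>0$ and $\dim_{\rm H}\mu>t$.
\end{lemma}

\begin{proof}
Choose $\mu\in\cM_{\rm E}$ whose entropy $h$ and exponent $\chi$ satisfy $h>t\chi$. For almost every $x$, the Shannon--McMillan--Breiman theorem gives $\mu(\Delta_n(x))=e^{-nh+o(n)}$, while Birkhoff's theorem and~\eqref{eq:temp} give
\[
\Delta_n(x)\supset g_{x,n}\big(B(f^n(x),\rho)\big)\supset B\big(x,e^{-n\chi+o(n)}\big).
\]
As $\Delta_n(x)\subset I$, we get $\chi\ge0$, and so $h>0$. Take $\kappa>\chi$ with $h>t\kappa$. For small $r$ and $n=\lfloor\kappa^{-1}\log(1/r)\rfloor$ we have $B(x,r)\subset\Delta_n(x)$. Hence $\mu(B(x,r))\le r^{h/\kappa+o(1)}$, and $\dim_{\rm H}\mu\ge h/\kappa>t$.
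\end{proof}

\subsection{Conformal measures}

A probability measure $\nu$ on $\Lambda_Q$ is \emph{$t$-conformal} if $\nu(f(A))=\int_A|f'|^t\,d\nu$ for every Borel set $A\subset\Lambda_Q$ on which $f$ is injective. We regard measures on $\Lambda_Q$ also as measures on $\bR$. By~\eqref{eq:markov}, the transfer operator
\[
\cL_t\psi(z)\eqdef\sum_{i\colon g_i(z)\in\Lambda_Q}|g_i'(z)|^t\,\psi(g_i(z))
\]
preserves $C(\Lambda_Q)$, and $\cL_t1>0$ because $f(\Lambda_Q)=\Lambda_Q$. For $A$ as above we have $\cL_t(1_A|f'|^t)=1_{f(A)}$. Therefore $\nu$ is $t$-conformal if and only if $\cL_t^*\nu=\nu$.

\begin{lemma}\label{lem:eigen}
For every $t\ge0$ there are a probability measure $\nu$ on $\Lambda_Q$ and a number $c>0$ with $\cL_t^*\nu=c\nu$. For any such pair, $c=e^{P(t)}$, every admissible cylinder has positive measure, and
\begin{equation}\label{eq:change}
\nu(g_{x,n}(A))=c^{-n}\int_A|g_{x,n}'|^t\,d\nu
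\end{equation}
for all $x\in\Lambda_Q$, $n\ge1$, and Borel sets $A\subset\Delta_L(f^n(x))$.
\end{lemma}

\begin{proof}
By the Schauder--Tychonoff theorem, the map $\nu\mapsto\cL_t^*\nu/\int\cL_t1\,d\nu$ has a fixed point among the probability measures. This proves existence.

Let $(\nu,c)$ be any such pair. By~\eqref{eq:markov} we have $\cL_t^n1_{g_{x,n}(A)}=1_A|g_{x,n}'|^t$ on $\Lambda_Q$, and integration gives~\eqref{eq:change}. Choose an $L$-cylinder $\Delta_v$ of positive measure. Every admissible $u$ extends to an admissible word $uwv$, and $\nu(\Delta_u)\ge\nu(\Delta_{uwv})>0$ by~\eqref{eq:change}. Finally, summing~\eqref{eq:change} over the admissible words $wv$ with $|w|=n$ and $|v|=L$, and using positivity and~\eqref{eq:temp}, we obtain
\[
c^n=\sum_{wv}\int_{\Delta_v}|g_w'|^t\,d\nu=e^{o(n)}\sum_w\max_X|g_w'|^t .
\]
Thus $c=e^{P(t)}$.
\end{proof}

\section{Hyperbolic instants}\label{sec:inst}

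Put
\[
\lambda\eqdef e^{2\theta|I|},\qquad \eps\eqdef\frac{\rho}{6\lambda}.
\]
We call $n$ a \emph{hyperbolic instant} for $x\in\Lambda_Q$ if
\[
\Dist g_{x,n}|_{B(f^n(x),\eps)}\le2\lambda ,
\]
and we let $H$ be the set of points with infinitely many hyperbolic instants. This is the notion of~\cite{GR}, with the constants fixed in advance.

\begin{proposition}\label{prop:balls}
No point of $H$ is a Lebesgue density point of $\Lambda_Q$. If $t\ge0$ and $\nu$ is $t$-conformal, then there is $C>0$ such that for all $x\in H$
\[
\limsup_{r\to0}\frac{\nu(B(x,r))}{r^t}\ge\frac1C
\qquad\text{and}\qquad
\liminf_{r\to0}\frac{\nu(B(x,r))}{r^t}\le C .
\]
\end{proposition}

\begin{proof}
Fix $N$ with $d_N<\eps/(2\lambda)$. Given a hyperbolic instant $n$ for $x$, put $z=f^n(x)$, $g=g_{x,n}$, and $r=\eps\inf_{B(z,\eps)}|g'|$. On $B(z,\eps)$ we have $r/\eps\le|g'|\le2\lambda r/\eps$, so
\[
g(\Delta_N(z))\subset B(x,r)\subset g(B(z,\eps))\subset\Delta_n(x).
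\]
In particular, $r\to0$ as $n\to\infty$. Since $\Lambda_Q$ is forward invariant, $g$ maps $\Delta_N(z)\setminus\Lambda_Q$ into the complement of $\Lambda_Q$. Together with~\eqref{eq:change}, this yields
\begin{gather*}
\Leb(B(x,r)\setminus\Lambda_Q)\ge(r/\eps)\Leb(\Delta_N(z)\setminus\Lambda_Q),\\
(r/\eps)^t\,\nu(\Delta_N(z))\le\nu(B(x,r))\le(2\lambda r/\eps)^t .
\end{gather*}
There are finitely many admissible $N$-cylinders $\Delta$. Each has $\nu(\Delta)>0$ by Lemma~\ref{lem:eigen}, and $\Leb(\Delta\setminus\Lambda_Q)>0$ because its endpoints lie outside the closed set $\Lambda_Q$. All the assertions follow.
\end{proof}

\section{Hyperbolic instants at local minima of the orbit}\label{sec:which}

In this section we prove Theorem~\ref{thm:hyp}. We first find suitable local minima along the orbit, and then show that they are hyperbolic instants.

Let $x\in\Lambda_Q$ have infinite orbit, so that the points $x_k\eqdef f^k(x)$ are distinct. Put $a\eqdef\liminf_kx_k\in\Lambda_Q$, and fix $M$ with $d_M<\eps$.

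\begin{lemma}\label{lem:min}
There are arbitrarily large $n$ such that
\begin{equation}\label{eq:min}
|x_n-a|<\eps\qquad\text{and}\qquad x_n<x_{n\pm m}\quad\text{for }1\le m\le M.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Omega$ of limit points of $(x_k)$ is infinite. Otherwise, for some $\ell$, each $\ell$-cylinder contains at most one point of $\Omega$. For all large $k$ the cylinder $\Delta_{\ell+1}(x_k)$ is visited infinitely often, so it contains a point $z_k\in\Omega$. Both $f(z_k)$ and $z_{k+1}$ lie in $\Omega\cap\Delta_\ell(x_{k+1})$, so they coincide. Then $x_k$ and $z_k$ have the same coding. Hence $x_k\in\Omega$ for all large $k$, although the $x_k$ are distinct.

We can therefore choose $b\in\Omega\setminus\{f(a),\dots,f^M(a)\}$. By continuity there is $\eta\in(0,\eps)$ such that $|x_k-a|<\eta$ implies $|x_{k+m}-b|>\eta$ for $1\le m\le M$. Consider only times so late that $x_k>a-\eta$, and call such a time \emph{low} if $x_k<a+\eta$. There are infinitely many low times. There are also infinitely many blocks of $M$ consecutive times none of which is low, since one precedes every late visit to $B(b,\eta)$. Take two such blocks, as late as we please, with a low time between them. The time $n$ between the blocks at which $x_n$ is smallest satisfies~\eqref{eq:min}.
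\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Fix $k_0$ such that $x_k>a-\eps$ for all $k\ge k_0$, and let $n>k_0+M$ satisfy~\eqref{eq:min}. Consider the intervals
\[
G\eqdef[a-\rho,a-2\eps]\ \subset\ U\eqdef[a-\rho,a+2\eps]\ \subset\ X .
\]
By the choice of $\eps$ we have $\lambda|U\setminus G|\le|G|$ and $B(x_n,\eps)\subset U$. Let $\phi_0={\rm id}$, and for $1\le m\le n$ let $\phi_m\eqdef g_{x_{n-m},m}$ be the inverse branch of $f^m$ which sends $x_n$ to $x_{n-m}$. We claim that
\begin{equation}\label{eq:wander}
\phi_m(G)\cap G=\varnothing\qquad\text{for }1\le m\le n-k_0 .
\end{equation}

If $m>M$, then $\phi_m(G)$ lies in $\Delta_m(x_{n-m})$. This interval is shorter than $\eps$ and contains $x_{n-m}>a-\eps$, so it misses $G$.

If $m\le M$, then the interval $\phi_m([a-\rho,x_n])$ contains $\phi_m(G)$ and the point $x_{n-m}>x_n$. If it met $G$, which lies to the left of $x_n$, it would contain $x_n$. Applying $f^m$, we would get $x_{n+m}\in[a-\rho,x_n]$, contrary to~\eqref{eq:min}. This proves~\eqref{eq:wander}.

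The map $f^k$ sends $\phi_k(G)\cap\phi_{k+m}(G)$ into $G\cap\phi_m(G)$. Hence the intervals $\phi_k(G)$, $0\le k\le n-k_0$, are pairwise disjoint, and their total length is at most $|I|$.

Following Schwartz, we show by induction that
\[
|\phi_m(U)|\le2|\phi_m(G)|\qquad\text{for }0\le m\le n-k_0 .
\]
If this holds for all indices smaller than $m$, then~\eqref{eq:dist} gives $\Dist\phi_m|_U\le e^{2\theta|I|}=\lambda$. Consequently
\[
|\phi_m(U\setminus G)|\le\lambda\,\frac{|U\setminus G|}{|G|}\,|\phi_m(G)|\le|\phi_m(G)| ,
\]
which completes the induction.

For the remaining indices $m>n-k_0$ we have $|\phi_m(U)|\le d_{n-k_0}$. Since $\phi_n=g_{x,n}$, we conclude from~\eqref{eq:dist} that
\[
\Dist g_{x,n}|_U\le\lambda\exp(\theta k_0d_{n-k_0}).
\]
For large $n$ this is at most $2\lambda$. By Lemma~\ref{lem:min}, $x\in H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

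Let $E$ be the set of points of $\Lambda_Q$ with finite orbit. These points have eventually periodic codings, so $E$ is countable. By Theorem~\ref{thm:hyp}, Proposition~\ref{prop:balls} applies at every point of $\Lambda_Q\setminus E$. The Lebesgue density theorem now gives $\Leb(\Lambda_Q)=0$.

We use the following density theorems for the Hausdorff measure $\mathcal H^t$ and the packing measure $\mathcal P^t$; see~\cite[Proposition 2.2]{Fal}. Let $\nu$ be a finite Borel measure on $\bR$, let $Z$ be a Borel set, and let $C>0$.
\begin{itemize}
\item[(i)] If $\limsup_{r\to0}r^{-t}\nu(B(x,r))\ge1/C$ for all $x\in Z$, then $\mathcal H^t(Z)<\infty$.
\item[(ii)] If $\liminf_{r\to0}r^{-t}\nu(B(x,r))\le C$ for all $x\in Z$, and $\nu(Z)>0$, then $\mathcal P^t(Z)>0$.
\end{itemize}

Denote the three quantities on the right-hand side in Theorem~\ref{thm:main} by $t_0$, $t_c$, and $D$, in this order. Lemma~\ref{lem:lower} gives $P(D)\le0$. As $P(0)\ge0$, it follows that $t_0\le D$, that $P(t_0)=0$, and that $P>0$ on $[0,t_0)$. By Lemma~\ref{lem:eigen} a $t_0$-conformal measure exists, so $t_c\le t_0$. If a $t$-conformal measure exists, then $\dim_{\rm H}(\Lambda_Q\setminus E)\le t$ by Proposition~\ref{prop:balls} and (i). Altogether,
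\[
\dim_{\rm H}\Lambda_Q\le t_c\le t_0\le D\le\dim_{\rm H}\Lambda_Q ,
\]
which proves the dimension formulae.

Now let $f$ be piecewise real analytic. As in~\cite{GR}, this means that each branch is given by a convergent power series on either side of any point; the two series may differ. The same then holds for every $g_w$.

\begin{proposition}\label{prop:atoms}
If $f$ is piecewise real analytic and $t_0>0$, then there is a $t_0$-conformal measure $\nu$ with $\nu(E)=0$.
\end{proposition}

\begin{proof}
For $0\le t<t_0$ let $\nu_t$ be a measure given by Lemma~\ref{lem:eigen}. Let $\nu$ be a weak$^*$ limit of $\nu_t$ along a sequence $t\nearrow t_0$. We have $e^{P(t)}\to1$, and $\cL_t\psi\to\cL_{t_0}\psi$ uniformly for continuous $\psi$. Hence $\nu$ is $t_0$-conformal. By~\eqref{eq:change}, it suffices to show that $\nu(\{q\})=0$ for every periodic point $q\in\Lambda_Q$.

Let $n$ be twice the period of $q$, and put $g=g_{q,n}$ and $J=\Delta_L(q)$. Then $g$ is increasing on $J$, and the cylinders $g^k(J)=\Delta_{kn+L}(q)$ shrink to $q$. In particular $g'(q)\le1$. For $t<t_0$ we have $P(t)>0$, so the identity
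\[
\nu_t(\{q\})=e^{-nP(t)}g'(q)^t\,\nu_t(\{q\})
\]
forces $\nu_t(\{q\})=0$.

Let $F$ be one of the two components of $J\setminus g(J)$, and put $F_k=g^k(F)$. The intervals $F_k$ with $k\ge m$, for the two choices of $F$, partition $g^m(J)\setminus\{q\}$. If $F$ misses $\Lambda_Q$, then so does every $F_k$, and we discard this component. Otherwise $F\cap\Lambda_Q$ is non-empty and open in $\Lambda_Q$, so $\nu(F)>0$.

Since the $F_k$ are disjoint and $\log g'$ is Lipschitz on $J$, the distortion of $g^k$ on $F$ is bounded independently of $k$. Thus $C^{-1}|F_k|\le(g^k)'\le C|F_k|$ on $F$ for some constant $C$, and~\eqref{eq:change} gives
\begin{equation}\label{eq:tails}
\nu(F_k)\ge(|F_k|/C)^{t_0}\,\nu(F),\qquad
\nu_t(F_k)\le(C|F_k|)^t\quad\text{for }0\le t<t_0 .
\end{equation}
The first inequality shows that $\sum_k|F_k|^{t_0}<\infty$. We claim that in fact
\begin{equation}\label{eq:room}
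\sum_k|F_k|^s<\infty\qquad\text{for some }s\in(0,t_0).
\end{equation}
This is the only use of analyticity. If $g'(q)<1$, then $|F_k|$ decays exponentially and the claim is clear. Suppose that $g'(q)=1$, and let $u_k$ be the distance from $q$ to the farther endpoint of $F_k$. Then $u_k$ decreases strictly to $0$, so the power series of $g$ on this side of $q$ gives
\[
|F_k|=u_k-u_{k+1}=\alpha u_k^{\beta+1}+O(u_k^{\beta+2})
\]
with $\alpha>0$ and an integer $\beta\ge1$. Hence $u_{k+1}^{-\beta}-u_k^{-\beta}\to\alpha\beta$, so that $u_k\asymp k^{-1/\beta}$ and $|F_k|\asymp k^{-(\beta+1)/\beta}$. The series in~\eqref{eq:room} therefore converges exactly when $s>\beta/(\beta+1)$. This is an open condition and $t_0$ satisfies it, which proves the claim.

Choose $s$ and $C$ to serve for all components that were not discarded. Let $m$ be so large that $C|F_k|\le1$ for $k\ge m$. Since $\nu_t(\{q\})=0$, the second inequality in~\eqref{eq:tails} gives
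\[
\nu_t(g^m(J))\le\sum_F\sum_{k\ge m}(C|F_k|)^s\qquad\text{for }s\le t<t_0 .
\]
The set $g^m(J)\cap\Lambda_Q$ is open and closed in $\Lambda_Q$, so the same bound holds for $\nu$. Letting $m\to\infty$, we obtain $\nu(\{q\})=0$.
\end{proof}

If $t_0=0$, the last assertion of Theorem~\ref{thm:main} is immediate, because $\mathcal P^0$ is the counting measure. If $t_0>0$, apply Proposition~\ref{prop:balls} and (ii) to the measure from Proposition~\ref{prop:atoms} and to $Z=\Lambda_Q\setminus E$. This gives $\mathcal P^{t_0}(\Lambda_Q)>0$.

Finally, disjoint intervals of length at most $\delta$ centred in $\Lambda_Q$ lie in the $\delta$-neighbourhood of $\Lambda_Q$, whose Lebesgue measure tends to $\Leb(\Lambda_Q)=0$ as $\delta\to0$. Thus $\mathcal P^1(\Lambda_Q)=0$, and so $t_0\ne1$. Since $t_0=\dim_{\rm H}\Lambda_Q\le1$, we conclude that $\dim_{\rm H}\Lambda_Q<1$. \qed

\end{document}
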